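\documentclass[prb,onecolumn,amsmath,aps]{revtex4}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\con}{\chi_{\rm con}}
\newcommand{\dis}{\chi_{\rm dis}}
\newcommand{\ab}{\chi_{\rm abs}}
\newcommand{\sg}{\chi_{\rm SG}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{Exact random-field inequalities for constrained glass-forming liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A liquid attracted to a frozen equilibrium configuration of itself is expected to undergo a first-order overlap transition that ends at a critical point of the random-field Ising type. This expectation rests on replica field theory and on simulations. We prove the characteristic properties of random-field behavior directly from the particle Hamiltonian, for soft repulsive liquids with a bounded local overlap, at arbitrary temperature and density. In every dimension, a jump of the overlap forces a strictly positive random-field variance. In one and two dimensions there is no jump at any positive coupling. We also obtain an inequality of the Schwartz--Soffer type. At a critical point where local responses are bounded by the overlap susceptibility, it gives $\bar\eta\le2\eta$ and $2-\eta\le d/2$, which rules out the pure and random-bond Ising classes. A companion inequality with explicit constants covers hard spheres.
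\end{abstract}

\maketitle

The fate of a phase transition in a disordered environment depends above all on whether the disorder couples to the order parameter. When it does, as in the random-field Ising model (RFIM), two things follow. First-order transitions disappear in dimension $d\le2$ \cite{IM,AW}, and sample-to-sample fluctuations dominate thermal ones at criticality, as expressed by the Schwartz--Soffer inequality \cite{SS}. In glass-forming liquids the order parameter is the overlap with an equilibrium reference configuration, and that same configuration supplies the disorder. Mean-field theory predicts that a source $\epsilon$ conjugate to the overlap induces a line of first-order transitions with a terminal critical point \cite{FP97}. Biroli, Cammarota, Tarjus and Tarzia \cite{BCTT}, and independently Franz and Parisi \cite{FP13}, argued that this point belongs to the RFIM universality class. The derivation of Ref.~\cite{BCTT} starts from a replicated Landau functional and eliminates the overlaps between replicas at the saddle-point level, on the grounds that they are massive. The resulting random-field variance is then found to be positive for two specific models. The approach has since been extended \cite{BCTT18,GBT22} and tested numerically \cite{BJ,JG,GBT20,GBT22}. Simulations of polydisperse soft spheres find RFIM scaling in $d=3$ and no transition in $d=2$ \cite{GBT20,GBT22}.

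To our knowledge, none of this has been proved for a particle model. The theorems on random fields \cite{AW,SS,IS,DHP} concern independent random variables that multiply the order parameter, and they exploit the fact that a change of the source can be absorbed into the distribution of these variables. For discrete disorder, monotonicity of the model can serve instead, as in recent work on the lattice hard-core gas \cite{ACHP}. Neither tool is available in a liquid. All reference particles attract with the same strength, only their correlated positions are random, and there is no monotonicity.

The purpose of this work is to derive the random-field properties of constrained liquids without replicas, Landau functional or expansion. We show that a change of $\epsilon$ can be imitated, to any prescribed accuracy, by a local change in the distribution of the reference configuration. Below we define the setting, state three results, explain the mechanism, and draw the consequences for the transition line and its end point. Complete proofs are given in the supplementary information (SI).

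Take a periodic box of integer side $L\ge20$ and volume $V=L^d$. The Hamiltonian $H$ is a sum of pair potentials $v\ge0$ that vanish beyond unit distance. We call the liquid \emph{soft} if $v$ is bounded by a nonincreasing function of the distance that is finite at every nonzero distance. Harmonic spheres, Weeks--Chandler--Andersen mixtures and the polydisperse model of Refs.~\cite{GBT20,GBT22} are soft. For mixtures, each integral over a position includes an average over species with fixed weights. The reference configuration $\br_0$ is drawn from the grand-canonical ensemble at inverse temperature $\beta_0$ and activity $z_0$. Nothing is assumed about its correlations. Its overlap with a second configuration $\br=\{r_j\}$ is
\begin{equation}
Q=\sum_{x\in\br_0}\omega_x,\qquad \omega_x=\min\Big\{1,\sum_j f(r_j-x)\Big\},
\label{overlap}
\end{equation}
where the window $f\ge0$ is bounded, vanishes outside the unit ball and has a positive integral. The truncation can be placed as high as one wishes: replacing $f$ by $f/M$ and rescaling $\epsilon$ moves it to $M$. For $f\le1$, the result differs from the usual overlap only when more than $M$ particles occupy a single cage. The constrained liquid has the generating function
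\begin{equation}
W(\epsilon)=\log\int\mathcal D\br\;z^{|\br|}\,e^{-\beta H[\br]+\epsilon Q},\qquad \int\mathcal D\br=\sum_{N\ge0}\frac1{N!}\int d\br^N .
\end{equation}
The choice $\beta_0=\beta$, $z_0=z$ is the one of Ref.~\cite{BCTT}. We write $\langle\cdot\rangle$ for thermal averages, $\langle A;B\rangle$ for thermal covariances, and an overline or ${\rm Var}$ for the mean or variance over $\br_0$. The quantities of interest are
\begin{equation}
q=\frac{\overline{\langle Q\rangle}}{V},\quad
\con=\frac{\overline{\langle Q;Q\rangle}}{V},\quad
\dis=\frac{{\rm Var}\langle Q\rangle}{V},\quad
\Delta(\epsilon_1,\epsilon_2)=\frac{{\rm Var}[W(\epsilon_2)-W(\epsilon_1)]}{V}.
\end{equation}
We also need the largest response of a local observable to the source,
\begin{equation}
\ab=\overline{\sup_\phi|\langle\phi;Q\rangle|},
\end{equation}
where $\phi$ runs over functions with $|\phi|\le1$ of the constrained particles in a fixed ball of radius $4$. In what follows, constants do not depend on $L$. They are uniform when $\beta,\beta_0,z,z_0$ and the sources vary in a compact subset of $(0,\infty)$.

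\emph{(I) For a soft liquid in any dimension and every $\delta>0$, there is a constant $C$ such that, for $\epsilon_1<\epsilon_2$,}
\begin{equation}
q(\epsilon_2)-q(\epsilon_1)\le\delta+C(\epsilon_2-\epsilon_1)+C\sqrt{\Delta(\epsilon_1,\epsilon_2)},
\label{Ia}
\end{equation}
\emph{and, at each $\epsilon$,}
\begin{equation}
\con\le C\big(1+\sqrt{\dis}\big)+\delta\,\ab .
\label{Ib}
\end{equation}

\emph{(II) For a soft liquid in $d\le2$ and every $\delta>0$, there are $h>0$ and $L_0$ such that}
\begin{equation}
q(\epsilon+h)-q(\epsilon-h)\le\delta\qquad\text{for all }L\ge L_0 .
\label{II}
\end{equation}

\emph{(III) If $f$ takes only the values $0$ and $1$, then in any dimension, with hard cores allowed,}
\begin{equation}
\big[e^{-\epsilon}q+(1-e^{-\epsilon})\con\big]^2\le\dis\Big[\rho_0(1+z_0|B_1|)+16\sinh^4(\epsilon/2)\,\sg\Big].
\label{III}
\end{equation}
Here $\rho_0$ is the density of the reference liquid, $|B_1|$ is the volume of the unit ball, and $\sg=V^{-1}\overline{\sum_{x\ne y\in\br_0}\langle\omega_x;\omega_y\rangle^2}$ is the spin-glass (replicon) susceptibility. For hard spheres and a window narrower than the contact distance, the truncation in Eq.~(\ref{overlap}) is never active.

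The mechanism behind (I) and (II) is the following. Let $g(s)=\log\langle e^{s\omega_x}\rangle$, so that the local overlap is $g'(0)$. Inserting $k$ extra reference particles very close to $x$ changes $W$ by nearly $g(k\epsilon)$, and in a soft liquid such a cluster has a nonzero probability. Changes of the reference ensemble therefore give access to $g(\epsilon),g(2\epsilon),\dots$, but not directly to $g'(0)$. However, $g(s)-s$ is analytic and bounded on a domain that contains a half-plane and does not depend on the state of the system. Such a function is determined by its values on an arithmetic progression. This gives an approximation
\begin{equation}
g'(0)\simeq\sum_{k=1}^Kc_k\,g(k\epsilon)
\end{equation}
with the \emph{same} coefficients for all states, however complicated their long-distance structure. From it we build a sum $Y$ of $V$ bounded local functions of $\br_0$, with zero mean and variance of order $V$, such that
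\begin{equation}
\overline{Y\,W}\simeq Vq,\qquad \overline{Y\,\langle Q\rangle}\simeq V\con .
\end{equation}
In the Gaussian RFIM these relations are exact, with $Y$ proportional to the sum of the random fields. Thus $Y$ is a microscopic representative of the self-induced random field. Result (I) then follows from the Cauchy--Schwarz inequality, as in Refs.~\cite{SS,CCFS,Science}. Result (II) follows by comparing bulk fluctuations with boundary free energies, as in Refs.~\cite{AW,DHP}. The new step is the construction of $Y$.

We begin with the consequences for the transition line, which need no further hypothesis. Suppose that $q$ jumps by $\delta q$ at some $\epsilon^*>0$ when $L\to\infty$. Take $\delta=\delta q/4$ in Eq.~(\ref{Ia}). For every small $h$ one gets
\begin{equation}
\liminf_{L\to\infty}\Delta(\epsilon^*-h,\epsilon^*+h)\ge\Big(\frac{\delta q}{2C}\Big)^2>0 .
\end{equation}
The left-hand side is the counterpart, with all fluctuations included, of the bare disorder strength that Ref.~\cite{BCTT} evaluates model by model. It cannot vanish in any soft liquid. Moreover $\Delta\le(\epsilon_2-\epsilon_1)^2(z_0^2V+z_0)$, so the jump is spread over a range of $\epsilon$ at least of order $V^{-1/2}$, instead of the $V^{-1}$ of a pure system \cite{BL}. Inserting $\ab\le\sqrt{V\con}$ and $\dis\le z_0^2V+z_0$ into Eq.~(\ref{Ib}) gives, likewise, $\con/V\to0$ uniformly. In $d\le2$, result (II) shows that every thermodynamic limit of $\overline W/V$ is differentiable for $\epsilon>0$. Its Legendre transform, the Franz--Parisi potential, has no straight segment of positive slope. There is then no first-order line and no terminal point, at any $\beta$ and $\beta_0$, as anticipated in Ref.~\cite{GBT22}.

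Next, let a critical point be approached along any sequence of parameters and sizes with $\con\to\infty$. Equation~(\ref{Ib}) shows that
\begin{equation}
\ab/\con\ \text{bounded}\quad\Longrightarrow\quad\dis\ge c\,\con^2\ \text{ eventually, for some }c>0 .
\label{SSI}
\end{equation}
The premise says that no local observable responds much more strongly than the order parameter. This is what one expects whenever a single scalar mode is soft. Its lattice analog is a theorem for ferromagnets, with or without random fields and random bonds. Indeed $2\sum_in_i\pm\phi$ is increasing in the occupation numbers $n_i$ on which $\phi$ depends, so the FKG inequality \cite{FKG} gives $|\langle\phi;Q\rangle|\le2\sum_i\langle n_i;Q\rangle$. With the usual finite-size exponents, $\con\sim L^{2-\eta}$ and $\dis\sim L^{4-\bar\eta}$, Eq.~(\ref{SSI}) and $\dis=O(V)$ imply
\begin{equation}
\bar\eta\le2\eta,\qquad 2-\eta\le d/2,\qquad \theta\equiv2+\eta-\bar\eta\ge2-\eta .
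\end{equation}
Disorder fluctuations therefore dominate thermal ones, which is the mark of a zero-temperature fixed point. In $d=3$ one must have $\eta\ge1/2$. The pure and random-bond Ising classes, with $\eta\approx0.04$ \cite{PV}, are excluded. The RFIM values $\eta\approx0.52$ and $\bar\eta\approx1.03$ \cite{FM} nearly saturate the bounds.

Result (III) replaces the premise of Eq.~(\ref{SSI}) by a microscopic form of the working hypothesis of Ref.~\cite{BCTT}. If the replicon is massive, that is, if $\sg$ stays finite, then $\dis/\con^2$ is bounded below by an explicit positive number. At the Gaussian level this ratio is the variance of the random field. A scaling argument shows that (III) also excludes pure Ising behavior for hard spheres. In $d=3$ such behavior would give $\sg\sim L^{1-2\eta}$ and hence $\dis\gtrsim L^3$, which is incompatible with a continuous transition.

Several questions are left open. We have not proved that a critical point exists in $d=3$, nor that its exponents equal those of the RFIM, and the premise of Eq.~(\ref{SSI}) remains a hypothesis. The constants in (I) and (II) involve rare clusters of reference particles and are not meant to be numerically useful. The proofs of (I) and (II) do not cover hard cores, attractive tails, or an overlap with no truncation at all. Finally, (I) and (II) require $\epsilon>0$, so they do not decide the nature of a possible ideal glass transition at $\epsilon=0$. For that problem it would be valuable to know how the constants behave as the source is removed.

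\clearpage
\begin{center}
{\bf\Large Supplementary information}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Local estimates for the reference and constrained liquids}

We write $\E$ for the average over $\br_0$, $N_0(A)$ for the number of reference particles in $A$, and $B_R(x)$ for the ball of radius $R$ around $x$. The box is divided into unit cells $a$. Adding or removing particles $y=(y_1,\dots,y_k)$ is denoted by $\br_0\pm y$. The insertion weight
\[
\lambda(y|\br_0)=z_0^k\,e^{-\beta_0(H[\br_0+y]-H[\br_0])}
\]
is at most $z_0^k$, because $v\ge0$. The definition of the grand-canonical measure gives the Georgii--Nguyen--Zessin identity \cite{GNZ} and a decomposition with respect to any region $A$:
\begin{align}
\E\sum_{y_1,\dots,y_k\in\br_0}^{\ne}G(y,\br_0-y)&=\E\int dy\;\lambda(y|\br_0)\,G(y,\br_0),\label{gnz}\\
\E\,G(\br_0)&=\E\Big[1_{\{N_0(A)=0\}}\int_A\mathcal D\xi\;\lambda(\xi|\br_0)\,G(\br_0+\xi)\Big].\label{dlr}
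\end{align}
By Eq.~(\ref{gnz}), the $k$-point densities are at most $z_0^k$. Hence $q\le z_0$, and the total number of reference particles has second moment at most $z_0^2V^2+z_0V$. The latter gives the bounds on $\Delta$ and $\dis$ quoted in the main text. Expanding $\prod_x[1+(e^{u(x)}-1)]$ also gives
\begin{equation}
\E\exp\sum_{x\in\br_0}u(x)\le\exp\Big[z_0\int(e^{u}-1)\Big],\qquad u\ge0 .
\label{poisson}
\end{equation}

Let $\kappa_x(\br_0)=\sup|\langle\phi;Q\rangle|$, where the supremum is over $|\phi|\le1$ depending on the constrained particles in $B_4(x)$. Then $\E\kappa_x=\ab$ for fixed $x$. Allowing complex $\phi$ does not change $\kappa_x$. Adding a reference particle $y\in B_3(x)$ multiplies the Boltzmann weight by $T=e^{\epsilon\omega_y}\in[1,e^\epsilon]$ and adds $\omega_y$ to $Q$. With a prime for the new average,
\[
\langle\phi;Q+\omega_y\rangle'=\big\langle T(\phi-\langle\phi\rangle');Q\big\rangle/\langle T\rangle+\langle\phi;\omega_y\rangle' ,
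\]
so that
\begin{equation}
\kappa_x(\br_0+y)+1\le2e^\epsilon[\kappa_x(\br_0)+1].
\label{surgery}
\end{equation}

Fix an integer $n$ and a radius $\alpha_0<1$. Call $x\in\br_0$ \emph{regular} if $N_0(B_3(x))\le n$ and no other reference particle lies in $B_{\alpha_0}(x)$. Apply Eq.~(\ref{gnz}) with $k=1$, then Eq.~(\ref{dlr}) with $A=B_3(x)$, and use Eq.~(\ref{surgery}) once for each inserted particle. This gives
\[
\E\sum_{x\in a,\ \rm irregular}(\kappa_x+1)\le2e^\epsilon z_0(\ab+1)\int_{B_3}\mathcal D\xi\,(2e^\epsilon z_0)^{|\xi|}\,1_{\{|\xi|\ge n\ {\rm or}\ \xi\cap B_{\alpha_0}\ne\emptyset\}} .
\]
The integral tends to zero as $n\to\infty$ and $\alpha_0\to0$. The same argument applies with $\kappa_x$ and $\ab$ omitted, or with the indicator omitted. Given $\delta>0$, we can therefore fix $n$ and $\alpha_0$ so that
\begin{equation}
\E\sum_{x\in a,\ \rm irregular}1\le\delta,\qquad
\E\sum_{x\in a,\ \rm irregular}\kappa_x\le\delta(\ab+1),\qquad
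\E\sum_{x\in a}\kappa_x\le C_0(\ab+1),
\label{irregular}
\end{equation}
where all sums run over reference particles and $C_0$ does not depend on $\delta$.

Now let $x$ be regular. Denote by $\langle\cdot\rangle_\out$ the thermal average conditioned on the constrained particles outside $B_2(x)$. Inserting a configuration $\xi$ in $B_2(x)$ does not lower the energy, and it raises $Q$ by an amount between $0$ and $n$. The conditional partition function thus lies between $1$ and $e^{\epsilon n+z|B_2|}$. The conditional density of $\xi$ with respect to $\mathcal D\xi$ is at most $e^{\epsilon n}z^{|\xi|}$. If $\xi\subset B_1(x)$, it does not interact with the exterior, and the density is at least $z^{|\xi|}e^{-\beta H[\xi]-\epsilon n-z|B_2|}$. It follows that there are $p_0>0$ and $\tau>0$, independent of $x$, $\br_0$ and $L$, such that
\begin{equation}
\langle1_{\{\omega_x=1\}}\rangle\ge p_0,\qquad\langle1_{\{1-\tau<\omega_x<1\}}\rangle\le p_0/4 .
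\label{atom}
\end{equation}
For the first bound, note that $f\ge f_0>0$ on a set of positive measure. Any $\lceil1/f_0\rceil$ distinct particles in that set have finite energy and saturate $\omega_x$. The second bound follows from the upper density bound by dominated convergence as $\tau\to0$. The upper density bound also gives, for $|y-x|<1$,
\begin{equation}
\langle|\omega_y-\omega_x|\rangle_\out\le z\,e^{\epsilon n+z|B_2|}\int dr\,|f(r-y)-f(r-x)| ,
\label{cont}
\end{equation}
and the right-hand side tends to zero as $y\to x$.

\section{Construction of the self-induced random field}

We first establish the interpolation formula. For $s_1>0$, consider the connected domain
\[
\Omega=\{{\rm Re}\,s>-1,\ |{\rm Im}\,s|<1\}\cup\{{\rm Re}\,s>s_1\}.
\]

\emph{Lemma. For any $\epsilon_0>0$ and $\delta'>0$ there are real numbers $c_1,\dots,c_K$, with $\epsilon_0\sum_kkc_k=1$, such that}
\begin{equation}
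\Big|g'(0)-\sum_{k=1}^Kc_k[g(k\epsilon_0)-g(0)]\Big|\le\delta'\sup_\Omega|g|
\label{interp}
\end{equation}
\emph{for every bounded analytic function $g$ on $\Omega$ that is real on the real axis.}

\emph{Proof.} Let $e_K$ be the supremum of $|g'(0)|$ over analytic $g$ with $\sup_\Omega|g|\le1$ and $g(k\epsilon_0)=g(0)$ for all $k\le K$. Suppose that $e_K$ does not tend to zero. Montel's theorem then yields a bounded analytic $g$ with $g'(0)\ne0$ and $g(k\epsilon_0)=g(0)$ for all $k$. But the zeros $s_j$ of a bounded analytic function on ${\rm Re}\,s>s_1$ satisfy the Blaschke condition
\[
\sum_j\frac{{\rm Re}\,s_j-s_1}{1+|s_j-s_1|^2}<\infty ,
\]
unless the function vanishes identically \cite{Duren}. The points $k\epsilon_0$ violate this condition, so $g$ is constant, a contradiction.

Choose $K$ with $e_K\le\delta'/2$. We use the standard duality of optimal recovery \cite{MR}. By the Hahn--Banach theorem, the functional $g\mapsto g'(0)$ on the subspace $\{g(k\epsilon_0)=g(0),\ k\le K\}$ extends to all bounded analytic functions with norm $e_K$. The difference between $g'(0)$ and this extension vanishes on the subspace. It is therefore a linear combination of the $K$ functionals $g(k\epsilon_0)-g(0)$. Taking real parts gives Eq.~(\ref{interp}) with $\delta'/2$.

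To impose the normalization, add to the combination a term $\gamma[g((j+1)\epsilon_0)-g(j\epsilon_0)]$. This shifts $\epsilon_0\sum_kkc_k$ by $\gamma\epsilon_0$, which fixes $\gamma$. By Cauchy's estimate, the added term is at most $|\gamma|\epsilon_0\sup|g|/(j\epsilon_0-s_1)$ in modulus. For large $j$ this is below $(\delta'/2)\sup|g|$. $\square$

\emph{Proposition. For a soft liquid and any $\epsilon_0>0$ and $\delta>0$, there are constants $h_0>0$ and $C$, and functions $Y_a(\br_0)$ independent of $\epsilon$, with the following properties.}

\emph{(a) $|Y_a|\le C$, and $Y_a$ depends only on the reference particles within distance $3$ of the cell $a$.}

\emph{(b) $\E[Y_aG]=0$ if $G$ does not depend on the reference particles within distance $1$ of $a$.}

\emph{(c) For $|\epsilon-\epsilon_0|\le h_0$,}
\[
\big|\E[Y_aW]-q\big|\le\delta,\qquad\big|\E[Y_a\langle Q\rangle]-\con\big|\le\delta\ab+C .
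\]

\emph{Proof.} It suffices to obtain (c) with $\delta$ multiplied by a factor independent of $\delta$. We take $h_0<\min(1,\epsilon_0)$. Fix $n,\alpha_0$ as in Eq.~(\ref{irregular}), and then $p_0,\tau$ as in Eq.~(\ref{atom}), for all $0<\epsilon\le\epsilon_0+1$. Choose $s_1$ such that $e^{-s_1\tau}\le p_0/4$.

For regular $x$, let $\zeta(s)=\langle e^{-s(1-\omega_x)}\rangle$. On $\Omega$ one has $|e^{-s(1-\omega_x)}|\le e$. In the half-strip this exponential has positive real part, so ${\rm Re}\,\zeta\ge p_0$. In the half-plane, Eq.~(\ref{atom}) gives ${\rm Re}\,\zeta\ge p_0-p_0/4-e^{-s_1\tau}\ge p_0/2$. Hence
\[
g_1(s)=\log\zeta(s),\qquad g_2(s)=\langle e^{-s(1-\omega_x)};Q\rangle/\zeta(s)
\]
are analytic on $\Omega$. They satisfy $|g_1|\le A$ and $|g_2|\le A\kappa_x$, with $A$ depending only on $p_0$. Also $g_1(0)=g_2(0)=0$, $g_1'(0)=\langle\omega_x\rangle-1$ and $g_2'(0)=\langle\omega_x;Q\rangle$. Apply the Lemma with $\delta'=\delta/A$ and write $T_k=e^{k\epsilon_0\omega_x}$. Using $\epsilon_0\sum_kkc_k=1$, we get
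\begin{equation}
\Big|\langle\omega_x\rangle-\sum_kc_k\log\langle T_k\rangle\Big|\le\delta,\qquad
\Big|\langle\omega_x;Q\rangle-\sum_kc_k\frac{\langle T_k;Q\rangle}{\langle T_k\rangle}\Big|\le\delta\kappa_x .
\label{ideal}
\end{equation}
The $c_k$ do not depend on $x$, $\br_0$, $\epsilon$ or $L$.

We next realize $T_k$ with actual particles. Take disjoint closed balls $b_1,\dots,b_K$ inside $B_\alpha(0)\setminus\{0\}$, with $\alpha<\alpha_0/2$. Adding reference particles $y_i\in x+b_i$, $i\le k$, multiplies the Boltzmann weight by $T=\exp(\epsilon\sum_{i\le k}\omega_{y_i})$. Both $T$ and $T_k$ lie in $[1,e^{K(\epsilon_0+1)}]$. By Eq.~(\ref{cont}), $\langle|T-T_k|\rangle_\out\to0$ uniformly as $\alpha,h_0\to0$. Put $\psi=T/\langle T\rangle-T_k/\langle T_k\rangle$ and $\gamma=\delta/\sum_k|c_k|$. We can fix $\alpha$ and $h_0$ so that
\[
\big|\log\langle T\rangle-\log\langle T_k\rangle\big|\le\gamma,\qquad\langle|\psi|\rangle_\out\le\gamma .
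\]
The function $\langle\psi\rangle_\out$ depends only on the constrained particles in $B_4(x)$, so its covariance with $Q$ is at most $\gamma\kappa_x$ in modulus. The remainder $\psi-\langle\psi\rangle_\out$ has zero conditional mean. It is thus uncorrelated with every $\omega_{x'}$ with $x'\notin B_3(x)$, and the other terms of $Q$ add up to at most $n$. Therefore $|\langle\psi;Q\rangle|\le\gamma\kappa_x+2n\gamma$.

Let $\nabla_{x,k}G$ be the average of $G(\br_0+y)-G(\br_0)$ over $y_i$ uniform in $x+b_i$, $i\le k$. The insertion changes $W$ by $\log\langle T\rangle$. It changes $\langle Q\rangle$ by $\langle T;Q\rangle/\langle T\rangle$ plus a number in $[0,K]$. Equation~(\ref{ideal}) then gives, for regular $x$,
\begin{equation}
\Big|\langle\omega_x\rangle-\sum_kc_k\nabla_{x,k}W\Big|\le2\delta,\qquad
\Big|\langle\omega_x;Q\rangle-\sum_kc_k\nabla_{x,k}\langle Q\rangle\Big|\le2\delta\kappa_x+C .
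\label{real}
\end{equation}

Finally, let $U_0$ be the number of regular particles in $a$, and define
\[
U_k=\sum_{x\in\br_0\cap a}\ \sum_{y_1\in\br_0\cap(x+b_1)}\!\!\cdots\!\!\sum_{y_k\in\br_0\cap(x+b_k)}\frac{1_{\{x\ \text{regular in}\ \br_0-y\}}}{|b_1|\cdots|b_k|\;\lambda(y|\br_0-y)},\qquad Y_a=\sum_{k=1}^Kc_k(U_k-U_0).
\]
By Eq.~(\ref{gnz}),
\begin{equation}
\E[Y_aG]=\E\sum_{x\in a,\ \rm regular}\ \sum_kc_k\nabla_{x,k}G ,
\label{score}
\end{equation}
which proves (b). Translation invariance gives $q=\E\sum_{x\in a}\langle\omega_x\rangle$ and $\con=\E\sum_{x\in a}\langle\omega_x;Q\rangle$. Moreover $0\le\langle\omega_x\rangle\le1$ and $|\langle\omega_x;Q\rangle|\le\kappa_x$. Thus (c) follows from Eqs.~(\ref{irregular}), (\ref{real}) and (\ref{score}).

For (a), the range of dependence is clear from the definition. In a nonzero term of $U_k$, the ball $B_3(x)$ contains at most $n+K$ particles, and the $y_i$ are the only ones besides $x$ in $B_{\alpha_0}(x)$. Each $x$ therefore contributes at most one term, and the number of contributing $x$ in $a$ is bounded. Each $y_i$ lies at least a fixed positive distance from every other particle. Since the liquid is soft, $\lambda(y|\br_0-y)$ is bounded below. $\square$

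All the estimates above are uniform for $\beta,\beta_0,z,z_0$ in a compact set.

\section{Bounds on the disorder strength and on the susceptibilities}

We prove (I). Let $Y=\sum_aY_a$. By (a) and (b), $\E Y=0$, and $\E[Y_aY_{a'}]=0$ for cells more than a distance $4$ apart. Hence $\E Y^2\le11^dC^2V$. Sum (c) over the cells and apply the Cauchy--Schwarz inequality. For sources within $h_0$ of $\epsilon_0$, this gives
\[
q(\epsilon_2)-q(\epsilon_1)\le2\delta+11^{d/2}C\sqrt{\Delta(\epsilon_1,\epsilon_2)},\qquad
\con\le\delta\ab+C+11^{d/2}C\sqrt{\dis}.
\]
A compact range of sources is covered by finitely many open intervals of this kind, which proves Eq.~(\ref{Ib}). Two sources that do not lie in a common interval differ by at least a fixed amount. For such a pair, Eq.~(\ref{Ia}) follows from $0\le q\le z_0$ by enlarging $C$. Renaming $\delta$ completes the proof.

\section{Rounding of the transition in one and two dimensions}

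We prove (II). Fix $\epsilon_0$ and $\delta$, and take $Y_a$, $h_0$ and $C$ from the Proposition. Suppose that $q(\epsilon_0+h)-q(\epsilon_0-h)\ge3\delta$ for some $h\le h_0$ and some $L$. We show that this is impossible if $h$ is small enough and $L$ is large enough. Since $q$ is nondecreasing, a finite cover then gives uniformity in $\epsilon$.

Set $D=W(\epsilon_0+h)-W(\epsilon_0-h)$. By (c), $\E[Y_aD]\ge\delta$ for every cell. Choose a cube of side $\ell_*$, with $h\ell_*\le1$ and $L\ge\ell_*+10$, and divide it into tiles of side $10$. Select in each tile a cell $a$ adjacent to its center, and call the concentric cube of side $3$ the \emph{core} of the tile. Let $\xi_a$ be the reference configuration in this core, and $\mathcal E$ the reference configuration outside all cores. Distinct cores do not interact, so the $\xi_a$ are independent given $\mathcal E$. For a cube $S$ made of tiles, put
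\[
G_S=\E[D\,|\,\mathcal E,(\xi_a)_{a\subset S}]-\E[D\,|\,\mathcal E].
\]
If $S$ is partitioned into smaller cubes $S'$, the $G_{S'}$ are centered and independent given $\mathcal E$. Also $\E[G_SG_{S'}]=\E G_{S'}^2$. Therefore
\begin{equation}
\E\Big(G_S-\sum_{S'}G_{S'}\Big)^2=\E G_S^2-\sum_{S'}\E G_{S'}^2\ge0 .
\label{pyth}
\end{equation}
By (a) and (b), $Y_a$ is a function of $(\mathcal E,\xi_a)$ with $\E[Y_a|\mathcal E]=0$. For a single tile $S$ this gives $\delta\le\E[Y_aG_S]\le C(\E G_S^2)^{1/2}$. By Eq.~(\ref{pyth}), every cube of side $\ell$ then obeys the volume bound
\begin{equation}
\E G_S^2\ge(\ell/10)^d\,\delta^2/C^2 .
\label{volume}
\end{equation}

We now derive a surface bound. Let $\Gamma$ and $\Gamma^+$ be the sets of points within distance $1$ and $2$ of the boundary of $S$. Let $W_{\rm in}$ be the generating function of constrained particles confined to $S\setminus\Gamma$ and coupled to the reference particles in $S\setminus\Gamma^+$. Define $W_{\rm ext}$ in the same way from the complement of $S$. Then
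\[
0\le W-W_{\rm in}-W_{\rm ext}\le z|\Gamma|+\epsilon N_0(\Gamma^+).
\]
For the lower bound, keep only configurations with $\Gamma$ empty and discard the nonnegative terms $\omega_x$ with $x\in\Gamma^+$. For the upper bound, replace these terms by $1$ and discard all interactions that involve a particle in $\Gamma$. Define $D_{\rm in}$ and $D_{\rm ext}$ like $D$. Since $0\le D_{\rm in}\le2hN_0(S)$,
\[
|D-D_{\rm ext}|\le R\equiv z|\Gamma|+(\epsilon_0+1)N_0(\Gamma^+)+2hN_0(S).
\]
The term $D_{\rm ext}$ does not involve the cores in $S$, so it cancels from $G_S$. The Cauchy--Schwarz and Jensen inequalities then give $\E e^{t|G_S|}\le\E e^{2tR}$. Using Eq.~(\ref{poisson}) and $h\ell\le1$, we obtain
\begin{equation}
\E\,e^{t|G_S|}\le e^{C_1t\ell^{d-1}},\qquad0\le t\le1,
\label{surface}
\end{equation}
with $C_1$ independent of $h$, $\ell$ and $L$. In $d=1$, Eq.~(\ref{surface}) bounds $\E G_S^2$ by a constant. This contradicts Eq.~(\ref{volume}) once $\ell_*$ is large.

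In $d=2$ the two bounds are of the same order, and the tails must be compared. Put $X_S=G_S/\ell$, $\mu=\delta^2/(100C^2)$ and $C_2=24e^{C_1}$. Then
\[
\mu\le\E X_S^2\le C_2,\qquad\E X_S^4\le C_2,\qquad\E\,e^{t|X_S|}\le e^{C_1t}\quad(0\le t\le\ell).
\]
Choose successively a number $t>0$ and integers $m$ and $J$ such that
\begin{equation}
e^{\mu t^2-1/2}>e^{2t(1+C_1)}+1,\qquad m\ge\max\{2,t,t^2\sqrt{C_2}\},\qquad e^{2C_1tm}\sqrt{C_2/J}\le1 .
\label{choice}
\end{equation}
Take $\ell_*=10m^{J+2}$, and partition the large square into nested squares of sides $\ell_j=10m^j$. By Eq.~(\ref{pyth}), the mean of $\E X_S^2$ over the squares of level $j$ is nondecreasing in $j$. It is bounded by $C_2$, so one of the $J$ increments between levels $2$ and $J+2$ is at most $C_2/J$. There is thus a square $S$, with $m^2$ subsquares $S'$ of side at least $10m^2$, for which
\[
\E(X_S-\Sigma)^2\le C_2/J,\qquad\Sigma=\frac1m\sum_{S'}X_{S'} .
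\]

Let $\Sigma'$ be a copy of $\Sigma$, independent of it given $\mathcal E$, and let $\sigma_{S'}^2=\E[X_{S'}^2|\mathcal E]$. Given $\mathcal E$, the difference $\Sigma-\Sigma'$ is a sum of independent symmetric terms of variances $2\sigma_{S'}^2/m^2$. We use in turn the Cauchy--Schwarz inequality, $\cosh u\ge1+u^2/2$, and Jensen's inequality together with $\log(1+u)\ge u-u^2/2$:
\[
\E\,e^{2t|\Sigma|}\ge\E\,e^{t(\Sigma-\Sigma')}\ge\E\prod_{S'}\Big(1+\frac{t^2\sigma_{S'}^2}{m^2}\Big)\ge\exp\Big(\mu t^2-\frac{t^4C_2}{2m^2}\Big)\ge e^{\mu t^2-1/2}.
\]
On the other hand, $|\Sigma|$ is at most $m$ times the mean of the $|X_{S'}|$, and $4tm\le10m^2$. Convexity therefore gives $\E e^{4t|\Sigma|}\le e^{4C_1tm}$. Separating the event $|X_S-\Sigma|>1$, whose probability is at most $C_2/J$, we find
\[
\E\,e^{2t|\Sigma|}\le e^{2t}\,\E\,e^{2t|X_S|}+\big(\E\,e^{4t|\Sigma|}\big)^{1/2}\sqrt{C_2/J}\le e^{2t(1+C_1)}+1 .
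\]
The last two displays contradict Eq.~(\ref{choice}). The length $\ell_*$ was chosen independently of $h$ and $L$, so (II) follows.

\section{Explicit inequality for a two-valued local overlap}

We prove (III). Here $\omega_x\in\{0,1\}$, and $v$ may be infinite. Write $\vartheta=1-e^{-\epsilon}$, $\lambda_x=\lambda(x|\br_0)$, $\lambda_{xy}=\lambda(x,y|\br_0)$ and $\partial_xG=G(\br_0+x)-G(\br_0)$. Since $e^{-\epsilon\omega_x}=1-\vartheta\omega_x$,
\begin{equation}
u_x(\br_0)\equiv e^{-\partial_xW}=1-\vartheta\langle\omega_x\rangle_{\br_0+x}\in[e^{-\epsilon},1].
\label{deletion}
\end{equation}
Differentiation with respect to $\epsilon$ gives
\[
u_x\,\partial_x\langle Q\rangle=e^{-\epsilon}\langle\omega_x\rangle_{\br_0+x}+\vartheta\langle\omega_x;Q\rangle_{\br_0+x} .
\]
In this section we take $Y=\sum_{x\in\br_0}u_x(\br_0-x)-\int dx\,\lambda_xu_x$. Equation~(\ref{gnz}) shows that, for any $G$,
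\begin{equation}
\E[YG]=\E\int dx\,\lambda_xu_x\,\partial_xG .
\label{ibp}
\end{equation}
In particular $\E Y=0$ and $\E[Y\langle Q\rangle]=V(e^{-\epsilon}q+\vartheta\con)$. Next take $G=Y$ in Eq.~(\ref{ibp}), with
\[
\partial_xY=u_x+\sum_{y\in\br_0}(\partial_xu_y)(\br_0-y)-\int dy\,\partial_x(\lambda_yu_y).
\]
Applying Eq.~(\ref{gnz}) to the sum over $y$ yields the known variance formula for innovations of Gibbs processes \cite{BMP}:
\[
\E Y^2=\E\int\lambda_xu_x^2+\E\iint(\lambda_x\lambda_y-\lambda_{xy})u_xu_y+\E\iint\lambda_{xy}(\partial_yu_x)(\partial_xu_y).
\]
The first term is at most $\rho_0V$. In the second, $\lambda_x\lambda_y-\lambda_{xy}=\lambda_x\lambda_y(1-e^{-\beta_0v})$ vanishes beyond unit distance, so this term is at most $\rho_0z_0|B_1|V$. For the third, Eq.~(\ref{deletion}) gives
\[
\partial_yu_x=-\frac{\vartheta^2\langle\omega_x;\omega_y\rangle}{1-\vartheta\langle\omega_y\rangle},
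\]
where the averages are taken with the reference configuration $\br_0+x+y$. The denominator is at least $e^{-\epsilon}$, and $\vartheta^2e^\epsilon=4\sinh^2(\epsilon/2)$. By Eq.~(\ref{gnz}) with $k=2$, the third term is at most $16\sinh^4(\epsilon/2)\,V\sg$. The inequality $(\E[Y\langle Q\rangle])^2\le V\dis\,\E Y^2$ now gives Eq.~(\ref{III}).

\end{document}
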